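\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\dive}{div}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\vt}{\vartheta}
\newcommand{\ov}{\overline}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{A short proof of the global existence of weak solutions to the drift-flux system for general pressure laws}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Shou proved that the multi-dimensional drift-flux system has global finite-energy weak solutions for non-monotone pressure laws. We give a short proof, including the construction of approximate solutions, in which the Bresch--Jabin regularity estimates are replaced by a pointwise inequality for one bounded convexity defect. No growth condition on the derivatives of the pressure is needed.
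\end{abstract}

\noindent\textbf{Key words:} Two-phase flow, drift-flux model, global weak solutions, non-monotone pressure laws, convexity defect

\section{Introduction}

The drift-flux model describes two compressible phases that move with a common velocity; see \cite{IH} for its physical background. We study its initial value problem (IVP) on $\T=\mathbb{R}^d/\mathbb{Z}^d$, $d\geq2$:
\begin{equation}\label{two}
\left\{
\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\qquad \partial_tn+\dive(nu)=0,\\
&\partial_t(\vt u)+\dive(\vt u\otimes u)+\nabla P(\rho,n)=Lu,
\end{aligned}
\right.
\end{equation}
\begin{equation}\label{data}
(\rho,n,\vt u)|_{t=0}=(\rho_0,n_0,m_0).
\end{equation}
Here $\rho,n\geq0$ are the densities of the phases, $\vt:=\rho+n$ is the total density, $u$ is the velocity, and
\[
Lu:=\mu\Delta u+(\mu+\lambda)\nabla\dive u,\qquad \mu>0,\qquad \nu:=2\mu+\lambda>0 .
\]
Our only assumption on the pressure is that, for some $\gamma,\alpha,C_0\geq1$ and $C_1\geq0$,
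\begin{equation}\label{P}
\left\{
\begin{aligned}
&P\text{ is locally Lipschitz on }[0,\infty)^2,\\
&C_0^{-1}(\rho^\gamma+n^\alpha)-C_1\leq P(\rho,n)\leq C_0(\rho^\gamma+n^\alpha)+C_1 .
\end{aligned}
\right.
\end{equation}

For the pressure $P=\rho^\gamma+n^\alpha$ in three dimensions, global weak solutions were constructed by Vasseur--Wen--Yu \cite{VWY} when the initial densities are comparable or the exponents are close, and by Wen \cite{Wen} for independent $\gamma,\alpha\geq\frac95$. Bresch--Mucha--Zatorska \cite{BMZ} treated a two-fluid Stokes system, and Novotn\'y--Pokorn\'y \cite{NP} allowed a loss of monotonicity on a compact set. Li--Shou \cite{LS} removed monotonicity altogether, for $C^1$ laws that satisfy \eqref{P} and
\begin{equation}\label{dP}
|\nabla P(\rho,n)|\leq C(1+\rho^{\widetilde\gamma-1}+n^{\widetilde\alpha-1}),
\end{equation}
where $\widetilde\gamma,\widetilde\alpha\geq1$ are bounded above in terms of $\gamma$, $\alpha$ and $d$.

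When $n=0$, \eqref{two} is the barotropic Navier--Stokes system. Its weak solutions go back to Lions \cite{L2} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}; the recent preprints \cite{HPZ,LZ} lower the exponent for the law $\rho^\gamma$. Feireisl \cite{F} covered pressures that are monotone outside a compact set. General non-monotone laws were reached by Bresch--Jabin \cite{BJ} through weighted two-point estimates of the density, and \cite{LS} is built on that method. For the Stokes system with bounded density, Szlenk \cite{S} needed no bound on the derivative of the pressure. The propagation of density oscillations is studied in \cite{H} and, for two fluids, in \cite{BZ}.

Our aim is to prove the two existence theorems of \cite{LS} by weak convergence alone, and without \eqref{dP}. We begin with the notion of solution. The free energy is the continuous function on $[0,\infty)^2$ given by
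\begin{equation}\label{G}
G(\rho,n):=\vt\int_1^{\vt}P\Big(\frac{\rho}{\vt}\xi,\frac n\vt\xi\Big)\frac{d\xi}{\xi^2}\quad(\vt>0),\qquad G(0,0):=-P(0,0).
\end{equation}
We write $Q_T:=\T\times(0,T)$ and $a(u,v):=\int_{\T}[\mu\nabla u:\nabla v+(\mu+\lambda)\dive u\dive v]\,dx$.

\begin{defn}\label{def}
A triple $(\rho,n,u)$ on $\T\times(0,\infty)$, with $\rho,n\geq0$, is a global weak solution of \eqref{two}--\eqref{data} if the following hold for every $T>0$.

{\rm(1)} The data \eqref{data} are attained and, with $\gamma_*:=\min\{\gamma,\alpha\}$,
\begin{gather*}
\rho\in C([0,T];L^\gamma_{weak}),\qquad n\in C([0,T];L^\alpha_{weak}),\qquad
\vt u\in C([0,T];L^{2\gamma_*/(\gamma_*+1)}_{weak}),\\
u\in L^2(0,T;H^1),\qquad \sqrt\vt\,u\in L^\infty(0,T;L^2).
\end{gather*}

{\rm(2)} For $y=\rho$ and $y=n$, and every $B\in C^1(\mathbb R)$ that is constant for large arguments,
\[
\partial_tB(y)+\dive(B(y)u)+(yB'(y)-B(y))\dive u=0\quad\text{in }\mathcal D'(Q_T).
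\]

{\rm(3)} The equations \eqref{two} hold in $\mathcal D'(Q_T)$.

{\rm(4)} For a.e.\ $t\in(0,T)$,
\[
\int_{\T}\Big[\frac12\vt|u|^2+G(\rho,n)\Big](t)\,dx+\int_0^ta(u,u)\,d\tau\leq E_0:=\int_{\T}\Big[\frac{|m_0|^2}{2\vt_0}+G(\rho_0,n_0)\Big]dx .
\]
\end{defn}

Here $\vt_0:=\rho_0+n_0$, and quotients by $\vt_0$ are read as zero on the vacuum. The data are assumed to have finite energy:
\begin{equation}\label{a}
0\leq\rho_0\in L^\gamma,\qquad0\leq n_0\in L^\alpha,\qquad m_0=0\text{ a.e. on }\{\vt_0=0\},\qquad m_0/\sqrt{\vt_0}\in L^2 .
\end{equation}
The first result concerns comparable densities.

\begin{theorem}\label{thm1}
Assume \eqref{P}, \eqref{a} and $\underline c\rho_0\leq n_0\leq\ov c\rho_0$ a.e., where $0<\underline c\leq\ov c<\infty$. If $\kappa:=\max\{\gamma,\alpha\}$ satisfies
\begin{equation}\label{kappa}
\kappa\geq\frac{3d}{d+2}\quad(d=2,3),\qquad\kappa>\frac d2\quad(d\geq4),
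\end{equation}
then the IVP \eqref{two}--\eqref{data} has a global weak solution.
\end{theorem}

The second requires no relation between $\rho_0$ and $n_0$.

\begin{theorem}\label{thm2}
Assume \eqref{P} and \eqref{a}. If $\kappa:=\min\{\gamma,\alpha\}$ satisfies \eqref{kappa}, then the IVP \eqref{two}--\eqref{data} has a global weak solution.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of {\rm\cite{LS}}, in all dimensions and with the endpoint exponents, but without \eqref{dP}. For example, $P=\rho^\gamma(2+\sin e^\rho)+n^\alpha(2+\sin e^n)$ is allowed. Taking $n_0=0$ in Theorem \ref{thm2} gives the corresponding statement for the Navier--Stokes system. Unlike the method of {\rm\cite{BJ}}, our proof gives no explicit modulus of continuity for the density.
\end{remark}

\begin{remark}
In {\rm\cite{LS}} the value $G(0,0)$ is set to $0$. This agrees with \eqref{G} if $P(0,0)=0$, which can be arranged by subtracting a constant from $P$. Without this normalization the value $0$ has to be corrected as in \eqref{G}. Indeed, take $P=\vt^\gamma-1$, $m_0=0$ and $\rho_0=n_0=\frac12\mathbf 1_\Omega$ for a small ball $\Omega$. With $G(0,0)=0$ we would have $G\geq0$ and $E_0=0$. The energy inequality would force $\vt u=0$ and $\nabla u=0$, hence $\vt=\vt_0$ and $\nabla P=\nabla\mathbf 1_\Omega=0$, which is false.
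\end{remark}

Let us describe the proof. Let $\vt_j\rightharpoonup\vt$ be approximate total densities, and let a bar denote a weak limit. We measure oscillations by the bounded defect
\[
D:=\ov{(1+\vt)^{-1}}-(1+\vt)^{-1}\geq0 .
\]
The effective viscous flux identity gives
\begin{equation}\label{key}
\partial_tD+\dive(Du)\leq C_k\big(1+|\dive u|+|\ov P|\big)D\qquad\text{a.e. on }\{\vt\leq k\}.
\end{equation}
The reason is that on this set the Lipschitz bound on $P$ controls the values $\vt_j\leq2k+1$, while for larger $\vt_j$ the pressure has the good sign up to a constant. Renormalizing \eqref{key} with $D/(D+\varepsilon)$ removes the coefficient as $\varepsilon\to0$, however fast $C_k$ grows. It follows that no mass enters the set $\{D>0\}$, and so $D=0$. This argument, in Lemmas \ref{lem:defect} and \ref{lem:strong}, replaces the doubling of variables, singular kernels, transported weights, maximal functions and quantitative flux estimates of \cite{BJ,LS}.

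The approximation uses neither artificial viscosity nor artificial pressure. We damp the densities above the level $1/\delta$ and use a Galerkin scheme with Fej\'er means in place of the orthogonal projection. Fej\'er means almost commute with multiplication by smooth functions, so the flux identity is already available in the Galerkin limit. One compactness argument then serves for both limit passages.

Several ingredients are borrowed. The flux identity and the test function for higher integrability are due to Lions \cite{L2}; we follow the form in \cite{FNP}, with a commutator argument in the style of Tartar \cite{T}. The reduction to the total density is that of \cite{VWY}. Gr\"onwall arguments for defects appear in \cite{F}, and Bresch--Burtea \cite{BB} renormalize a transport inequality for a defect. The separation of comparable from much larger densities, and the idea of absorbing a growth rate along the flow, come from the two-point estimates of \cite{BJ}. Damping in place of diffusion in the continuity equation was used by Chaudhuri--Mucha--Zatorska \cite{CMZ}, together with the Bresch--Jabin criterion. To our knowledge, the treatment of general pressures through \eqref{key} and this use of Fej\'er means are new.

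Section 2 constructs the approximate solutions. Section 3 proves their compactness. Section 4 removes the damping and completes the proofs. The Appendix states the standard tools that we use.

\section{Faedo--Galerkin approximation}

We prove both theorems at once. If $\vt_0\equiv0$, the zero solution will do, so we assume $\int\vt_0>0$. Let $\cO$ be the cone $\{0\leq\underline c\rho\leq n\leq\ov c\rho\}$ for Theorem \ref{thm1}, and the quadrant $[0,\infty)^2$ for Theorem \ref{thm2}. Put $\beta:=\frac{3d}{d+2}$ if $d=2,3$; if $d\geq4$, fix $\beta\in(\frac d2,d)$ with $\beta\leq\kappa$. Set
\[
\Gamma:=\max\{\gamma,\alpha\},\qquad\theta:=\frac{2\beta}d-1,\qquad r:=\frac{2\beta}{\beta+1},\qquad H(\rho,n):=1+\rho^\gamma+n^\alpha .
\]
Then
\begin{equation}\label{exp}
0<\theta<1,\qquad\beta+\theta\geq2,\qquad\frac\beta\theta>d,\qquad\beta>r>\frac{2d}{d+2},
\end{equation}
and on $\cO$ we have
\begin{equation}\label{H}
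C^{-1}(1+\vt)^\beta\leq H\leq C(1+\vt)^\Gamma,\qquad C^{-1}H-C\leq P,\,G\leq CH .
\end{equation}
Only the bounds on $G$ need comment. It is bounded for $\vt\leq2$. For $\vt\geq2$, insert \eqref{P} into $G=\int_{1/\vt}^1P(\tau\rho,\tau n)\tau^{-2}d\tau$. The constant $C_1$ contributes $O(\vt)=o(H)$, and the range $\frac12\leq\tau\leq1$ gives the lower bound. The upper bound follows from $\gamma,\alpha>1$ in Theorem \ref{thm2}, and from the comparability of $H$ with $(1+\vt)^\Gamma$ in Theorem \ref{thm1}.

Mollifying $(\rho_0,n_0)$ and adding small positive vectors of $\cO$, we obtain a sequence of smooth positive pairs $(\rho_{0,\delta},n_{0,\delta})$ with values in $\cO$ that converges to $(\rho_0,n_0)$ in $L^\gamma\times L^\alpha$. We label it by numbers $\delta\downarrow0$ so small that $\vt_{0,\delta}:=\rho_{0,\delta}+n_{0,\delta}\leq1/\delta$. Choose trigonometric polynomials $u_{0,\delta}$ with $\sqrt{\vt_{0,\delta}}\,u_{0,\delta}\to m_0/\sqrt{\vt_0}$ in $L^2$. Then $\vt_{0,\delta}u_{0,\delta}\to m_0$ in $L^1$, and by \eqref{H} the energies $E_{0,\delta}$ of these data tend to $E_0$.

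Let $J_N$ be the Fourier multiplier with symbol $\prod_{i=1}^d(1-|\zeta_i|/N)_+$, $\zeta\in\mathbb Z^d$, and let $J_\infty$ be the identity. The operator $J_N$ is convolution with the Fej\'er kernel, a nonnegative even approximate identity of mass one. It is invertible on the space $X_N$ of real vector-valued trigonometric polynomials with frequencies $\max_i|\zeta_i|<N$. By Parseval's identity,
\begin{equation}\label{coer}
a(v,J_N^{-1}v)\geq a(v,v)\geq\min\{\mu,\nu\}\|\nabla v\|_{L^2}^2,\qquad v\in X_N,
\end{equation}
and the second inequality holds on all of $H^1$. With
\[
m:=\vt u,\qquad s:=\sigma_\delta(\vt),\qquad\sigma_\delta(\xi):=(\xi-1/\delta)_+^{2\Gamma},
\]
the approximate problem is
\begin{equation}\label{app}
\left\{
\begin{aligned}
&\partial_t\rho+\dive(\rho u)=-s\rho,\qquad\partial_tn+\dive(nu)=-sn,\\
&J_N\big[\partial_tm+\dive(m\otimes u)+\nabla P(\rho,n)+sm\big]=Lu,\\
&(\rho,n,m)|_{t=0}=(\rho_{0,\delta},n_{0,\delta},\vt_{0,\delta}u_{0,\delta}).
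\end{aligned}
\right.
\end{equation}
We abbreviate $L^p(0,T;X)$ to $L^p_tX$ and omit $dx\,dt$ from integrals.

\begin{prop}\label{prop:gal}
Let $\delta$ be small and let $N<\infty$ be so large that $u_{0,\delta}\in X_N$. Then \eqref{app} has a global $C^1$ solution with $u(t)\in X_N$ and $(\rho,n)\in\cO$. It satisfies
\begin{equation}\label{E}
\int_{\T}\Big[\frac12\vt|u|^2+G\Big](t)+\int_0^ta(u,u)\leq E_{0,\delta}
\end{equation}
and, with $C_T$ independent of $N$ and $\delta$,
\begin{equation}\label{B}
\big\|H+\vt|u|^2\big\|_{L^\infty_tL^1}+\|u\|_{L^2_tH^1}+\|s\|_{L^2(Q_T)}+\int_{Q_T}s\vt\big(|u|^2+\delta^{1-\beta}\big)\leq C_T .
\end{equation}
\end{prop}

\begin{proof}
Given $u\in C([0,\tau];X_N)$, we solve the first two equations by characteristics. Along them,
\begin{equation}\label{char}
\rho/\vt\text{ is constant},\qquad\dot\vt=-\vt(\dive u+\sigma_\delta(\vt)).
\end{equation}
Thus $(\rho,n)$ stays in $\cO$, and $\vt$, $1/\vt$, $\nabla\rho$, $\nabla n$ are bounded in terms of $\tau$, $\delta$, $N$ and $\int_0^\tau\|u\|_{L^2}$. By Gr\"onwall's lemma, the map $u\mapsto(\rho,n)$ is Lipschitz on bounded sets for the uniform norms. The momentum equation is equivalent to
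\begin{equation}\label{ode}
\int_{\T}\vt(\partial_tu+u\cdot\nabla u)\cdot\phi=\int_{\T}P\dive\phi-a(u,J_N^{-1}\phi),\qquad\phi\in X_N .
\end{equation}
Since $\vt>0$, this has the form $u'=\mathcal F(\rho,n,u)$ with $\mathcal F$ locally Lipschitz. The contraction principle gives a local solution, which continues as long as $u$ stays bounded.

By \eqref{G} and \eqref{char}, $\dot G=-(G+P)(\dive u+s)$ along characteristics. Hence
\begin{equation}\label{dG}
\frac d{dt}\int_{\T}G=-\int_{\T}P\dive u-\int_{\T}s(G+P).
\end{equation}
Adding \eqref{ode} with $\phi=u$, we get
\[
\frac d{dt}\int_{\T}\Big[\frac12\vt|u|^2+G\Big]+a(u,J_N^{-1}u)+\int_{\T}s\Big[\frac12\vt|u|^2+G+P\Big]=0 .
\]
Where $s>0$ we have $\vt>1/\delta$, so for small $\delta$ \eqref{H} gives $G+P\geq c\vt^\beta\geq c\delta^{1-\beta}\vt$ there. With \eqref{coer}, this proves \eqref{E}. It also bounds $\|\nabla u\|_{L^2(Q_T)}$ and the first and last terms of \eqref{B}, independently of $T$.

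In particular, the total loss of mass is $O(\delta^{\beta-1})$, so $\int\vt(t)\geq\frac12\int\vt_0$ for small $\delta$. The mean $\langle u\rangle$ of $u$ over $\T$ satisfies
\[
|\langle u\rangle|\int_{\T}\vt\leq\|m\|_{L^1}+\|\vt\|_{L^\beta}\|u-\langle u\rangle\|_{L^{\beta'}}\leq C+C\|\nabla u\|_{L^2},
\]
which bounds $u$ in $L^2_tH^1$.

Next let $S(\xi):=\xi\int_0^\xi\sigma_\delta(\tau)\tau^{-2}d\tau\geq0$. Identity \eqref{dG} holds with $(S(\vt),s)$ in place of $(G,P)$, and $S(\vt_{0,\delta})=0$. Therefore $\int_{Q_T}s^2\leq\int_{Q_T}s|\dive u|$, which completes \eqref{B}.

Finally, the bound on $u$ in $L^2_tH^1$ keeps $\vt$ away from zero on bounded time intervals, for fixed $N$ and $\delta$. The kinetic energy then bounds $u(t)$ in $X_N$, so the solution is global.
\end{proof}

\section{Compactness of approximate solutions}

Throughout this section, $(\rho_j,n_j,u_j)$ are distributional solutions of \eqref{app} on $\T\times(0,\infty)$ with parameters $(\delta_j,N_j)$, in one of two situations:
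\begin{itemize}
\item Case I: $\delta_j=\delta$ is fixed, $N_j<\infty$ and $N_j\to\infty$.
\item Case II: $N_j=\infty$ and $\delta_j\to0$.
\end{itemize}
We write $P_j=P(\rho_j,n_j)$ and so on, and shorten $J_{N_j}$ to $J_j$. We assume that $(\rho_j,n_j)\in\cO$, that $\rho_j,n_j,m_j$ are weakly continuous in time, that \eqref{E} (for a.e.\ $t$) and \eqref{B} hold, and that for some $p_0>1$
\begin{equation}\label{hi}
\|\vt_j\|_{L^2(Q_T)}+\|H_j\|_{L^{p_0}(Q_T)}\leq C_T .
\end{equation}

In Case I, the bound on $s_j$ in $L^2$ bounds $\vt_j$ in $L^{4\Gamma}(Q_T)$. So \eqref{hi} is automatic, with $p_0=4$, and $s_j\vt_j$ is bounded in some $L^p$, $p>1$. In Case II, $s_j\vt_j\to0$ in $L^1(Q_T)$ by \eqref{B}. In both cases $s_j\vt_j$ is equi-integrable. By \eqref{B} and the Cauchy--Schwarz inequality, so is $s_jm_j$.

We pass to subsequences without relabelling, diagonally in $T\in\mathbb N$. A bar denotes a weak limit in $L^1(Q_T)$.

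\subsection{Weak limits}

\begin{lemma}\label{lem:weak}
Along a subsequence, $u_j\rightharpoonup u$ in $L^2_tH^1$ and
\[
(\rho_j,n_j,m_j)\to(\rho,n,m)\quad\text{in }C([0,T];L^r_{weak})\cap C([0,T];H^{-1}).
\]
Moreover $(\rho,n)\in\cO$, $\vt=\rho+n\in L^2(Q_T)$, $H(\rho,n)\in L^\infty_tL^1$, $m=\vt u$, and
\begin{equation}\label{lim}
\left\{
\begin{aligned}
&\partial_t\rho+\dive(\rho u)=-\ov{s\rho},\qquad\partial_t\vt+\dive(\vt u)=-\ov{s\vt},\\
&\partial_tm+\dive(m\otimes u)+\nabla\ov P+\ov{sm}=Lu .
\end{aligned}
\right.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{B}, the functions $\rho_j$, $n_j$ and $m_j=\sqrt{\vt_j}\sqrt{\vt_j}u_j$ are bounded in $L^\infty_tL^r$. For a trigonometric polynomial $\phi$ and large $j$,
\[
\frac d{dt}\int_{\T}m_j\cdot\phi=\int_{\T}\big[m_j\otimes u_j:\nabla\phi+P_j\dive\phi-s_jm_j\cdot\phi\big]-a(u_j,J_j^{-1}\phi),
\]
and $J_j^{-1}\phi\to\phi$ smoothly. The right-hand side is equi-integrable in time, and the same is true for the continuity equations. Lemma \ref{lem:AA} gives the stated convergence and identifies the limits of $\rho_ju_j$, $\vt_ju_j$ and $m_j\otimes u_j$. The remaining assertions follow from \eqref{hi} and the convexity of $\cO$ and $H$.
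\end{proof}

The next lemma reduces the two densities to their sum. It is the argument of \cite{VWY}, with the damping included. Put $A:=\rho/\vt$ and $A_j:=\rho_j/\vt_j$, with the value $0$ where the denominator vanishes.

\begin{lemma}\label{lem:ratio}
The functions $\omega_j:=|\rho_j-A\vt_j|$ tend to $0$ in $L^1(Q_T)$.
\end{lemma}

\begin{proof}
Suppose that $0\leq\rho\leq\vt$ are $L^2$ solutions of continuity equations with velocity $u$ and sources $f_1,f_2\in L^1$. By Lemma \ref{lem:DL}, $\rho^2/(\vt+\eta)$ solves the continuity equation with source
\[
2A^\eta f_1-(A^\eta)^2f_2-\eta(A^\eta)^2\dive u,\qquad A^\eta:=\rho/(\vt+\eta)\in[0,1].
\]
Integrating and letting $\eta\downarrow0$ gives, for a.e.\ $t$,
\[
\int_{\T}\vt A^2\,\Big|_0^t=\int_{Q_t}(2Af_1-A^2f_2).
\]
Apply this to $(\rho_j,\vt_j,u_j)$ and to the limit, subtract, and integrate in $t$. The initial densities converge in $L^1$, so
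\begin{align*}
\int_{Q_T}(\vt_jA_j^2-\vt A^2)&=o(1)-\int_{Q_T}(T-t)\big(s_j\vt_jA_j^2-2A\,\ov{s\rho}+A^2\,\ov{s\vt}\big)\\
&=o(1)-\int_{Q_T}(T-t)s_j\vt_j(A_j-A)^2\leq o(1).
\end{align*}
By the weak convergence of $\rho_j$ and $\vt_j$, the left-hand side equals $\int_{Q_T}\vt_j(A_j-A)^2+o(1)$. Since $\omega_j=\vt_j|A_j-A|$, the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{The effective viscous flux}

Let $\Delta^{-1}$ be the inverse Laplacian, set to zero on constants, and let $\cR$ be the symmetric matrix of operators $\nabla^2\Delta^{-1}$. For a scalar $z$ and a vector $m$ put
\[
K_J(z,m):=z\,\cR Jm-(\cR Jz)\,m .
\]
The following identity will give both the flux relation and the higher integrability.

\begin{lemma}\label{lem:id}
Let $J=J_N$ with $N\leq\infty$. Suppose that $u\in L^2_tH^1$, $m\in L^\infty_tL^r$, $F\in L^1(Q_T)$ and $\Pi\in L^p(Q_T)$ for some $p>1$ satisfy
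\[
J[\partial_tm+\dive(m\otimes u)+\nabla\Pi+F]=Lu .
\]
Let $z\in L^\infty(Q_T)$ vanish near $t=0$ and $t=T$, with $h:=\partial_tz+\dive(zu)\in L^2(Q_T)$. Then
\begin{equation}\label{id}
\int_{Q_T}z\big(J\Pi-\langle\Pi\rangle-\nu\dive u\big)=\int_{Q_T}\big[h\,\Delta^{-1}\dive Jm+u\cdot K_J(z,m)+F\cdot\nabla\Delta^{-1}Jz\big],
\end{equation}
where $\langle\Pi\rangle$ is the mean of $\Pi$ over $\T$.
\end{lemma}

\begin{proof}
Test the equation with $\phi=\nabla\Delta^{-1}z$. We have
\[
\dive\phi=z-\langle z\rangle,\qquad\nabla\phi=\cR z,\qquad\partial_t\phi=\nabla\Delta^{-1}h-\cR(zu),\qquad a(u,\phi)=\nu\int_{\T}z\dive u,
\]
and \eqref{id} follows because $J$ and $\cR$ are self-adjoint. To justify the test, note that $H^1\subset L^q$ for some $q>r'$, by \eqref{exp}. Hence $\partial_t\phi\in L^2_tL^{r'}$, and $m\otimes u$ is integrable to a power greater than one. Also $\phi$ is bounded and $\nabla\phi$ is integrable to every finite power. We may therefore test with space-time mollifications of $\phi$ and pass to the limit in each term.
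\end{proof}

For the rest of this section we fix
\[
b(\xi):=\frac1{1+\xi},\qquad g(\xi):=b(\xi)-\xi b'(\xi)=\frac{1+2\xi}{(1+\xi)^2}.
\]
The function $g$ is decreasing, $0<g\leq1$, and $(1+\xi)g'$ is bounded. Direct computation gives
\begin{equation}\label{bg}
|g''|\leq2b'',\qquad|b'''|\leq3b''.
\end{equation}
We write $b_j,b'_j,g_j$ for $b(\vt_j),b'(\vt_j),g(\vt_j)$, and $\ov b,\ov{b'},\ov g$ for their weak limits.

\begin{lemma}\label{lem:flux}
We have $g_j(J_jP_j-\nu\dive u_j)\rightharpoonup\ov g\,(\ov P-\nu\dive u)$ in $L^1(Q_T)$.
\end{lemma}

\begin{proof}
The sequence is equi-integrable, so it is enough to test it with $\varphi\in C_c^\infty(Q_T)$. Let $z_j=\varphi g_j$ and $z=\varphi\ov g$. By Lemma \ref{lem:DL},
\[
h_j:=\partial_tz_j+\dive(z_ju_j)=g_j(\partial_t\varphi+u_j\cdot\nabla\varphi+\varphi\dive u_j)-\varphi\vt_jg'(\vt_j)(\dive u_j+s_j),
\]
which is bounded in $L^2(Q_T)$. By Lemma \ref{lem:AA}, $z_j\to z$ in $C([0,T];L^p_{weak})$ for all $p<\infty$, and $h_j\rightharpoonup h:=\partial_tz+\dive(zu)$ in $L^2(Q_T)$.

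Write \eqref{id} for \eqref{app} with $z_j$, and for \eqref{lim} with $z$. We must show that the terms other than $z_j(J_jP_j-\nu\dive u_j)$ converge to their counterparts. Three of them are products of a weakly and a strongly convergent factor, since
\begin{gather*}
\langle z_j\rangle\to\langle z\rangle\quad\text{and}\quad\nabla\Delta^{-1}J_jz_j\to\nabla\Delta^{-1}z\quad\text{uniformly},\\
\Delta^{-1}\dive J_jm_j\to\Delta^{-1}\dive m\quad\text{in }L^2(Q_T).
\end{gather*}
It remains to prove that $K_j:=K_{J_j}(z_j,m_j)\to K:=K_{J_\infty}(z,m)$ in $L^2_tH^{-1}$. Fix $r_1\in(\frac{2d}{d+2},r)$. The sequence $K_j$ is bounded in $L^\infty_tL^{r_1}$, and $L^{r_1}$ embeds compactly in $H^{-1}$. By dominated convergence in time, it suffices to show that the Fourier coefficients of $K_j(t)$ converge to those of $K(t)$ for each $t$.

Let $e=e^{2\pi i\ell\cdot x}$ with $\ell\in\mathbb Z^d$. Each component of $\int_{\T}eK_j$ is a sum of terms
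\begin{equation}\label{comm}
\int_{\T}m_j^i\,\big[M_j(ez_j)-eM_jz_j\big],
\end{equation}
where $M_j$ is an entry of $\cR J_j$. Its symbol satisfies
\[
|\widehat M_j(\zeta+\ell)-\widehat M_j(\zeta)|\leq C_\ell(1+|\zeta|)^{-1}
\]
uniformly in $j$. Indeed, this holds for the symbol of $\cR$, while the increment of the symbol of $J_N$ is at most $C_\ell/N$ and vanishes unless $|\zeta|\leq C_\ell N$. So the bracket in \eqref{comm} is bounded in $H^1$ by $C_\ell\|z_j\|_{L^2}$. Its Fourier coefficients converge, and therefore it converges weakly in $H^1$ to the corresponding bracket for $z$ and $\cR$. Since $m_j(t)\to m(t)$ in $H^{-1}$, \eqref{comm} has the required limit.
\end{proof}

\subsection{Strong convergence of densities}

In this subsection $b,b',g,P$, written without index or argument, are evaluated at the limit densities. Define
\begin{equation}\label{ej}
e_j:=b_j-b-b'(\vt)(\vt_j-\vt)=\frac{(\vt_j-\vt)^2}{(1+\vt_j)(1+\vt)^2},\qquad D:=\ov b-b .
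\end{equation}
Then $e_j\rightharpoonup D$ in $L^2(Q_T)$, and $0\leq D\leq1$. We now prove \eqref{key}.

\begin{lemma}\label{lem:defect}
The defect solves $\partial_tD+\dive(Du)=f$ with initial value $0$ and $f\in L^1(Q_T)$. For every $k\geq1$ there is a constant $C_k$ such that
\begin{equation}\label{fD}
f\leq\Lambda_kD\quad\text{a.e. on }\{\vt\leq k\},\qquad\Lambda_k:=C_k\big(1+|\dive u|+|\ov P|\big)\in L^1(Q_T).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:DL},
\[
\partial_tb_j+\dive(b_ju_j)=g_j\dive u_j-s_j\vt_jb'_j,\qquad\partial_tb+\dive(bu)=g\dive u-\ov{s\vt}\,b'.
\]
Pass to the limit in the first equation by Lemma \ref{lem:AA} and subtract the second. The initial values cancel, because the initial densities converge strongly. Let $X$ and $Y$ be the weak limits of
\[
(g_j-g)(J_jP_j-P)\qquad\text{and}\qquad s_j\vt_j(b'_j-b').
\]
We obtain the equation for $D$ with $f=\ov{g\dive u}-g\dive u-Y\in L^1$. By Lemma \ref{lem:flux},
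\begin{equation}\label{f}
\nu f=(\ov g-g)(\nu\dive u+P-\ov P)+X-\nu Y .
\end{equation}
The functions $2b\pm g$ and $3b\pm b'$ are convex by \eqref{bg}. For each of them, the weak limit of the values at $\vt_j$ is therefore at least the value at $\vt$. This means that
\begin{equation}\label{jensen}
|\ov g-g|\leq2D,\qquad|\ov{b'}-b'|\leq3D .
\end{equation}
So it suffices to prove $X-\nu Y\leq C_kD$ on $\{\vt\leq k\}$. In Case I the constants may depend on $\delta$.

Split $\{\vt\leq k\}$ into the part $\Omega_j^-$ where $\vt_j\leq2k+1$ and the part $\Omega_j^+$ where $\vt_j>2k+1$. We have $|\rho_j-\rho|+|n_j-n|\leq|\vt_j-\vt|+2\omega_j$ and $\omega_j\leq\vt_j$. Since $P$ is locally Lipschitz, \eqref{ej} gives
\begin{equation}\label{near}
(g_j-g)^2+(P_j-P)^2\leq C_k(e_j+\omega_j)\qquad\text{on }\Omega_j^- .
\end{equation}
On $\Omega_j^+$ we have $1+\vt_j\geq2(1+\vt)$, and hence
\begin{equation}\label{far}
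e_j\geq\frac1{4(1+k)^2},\qquad b_j'-b'\geq\frac3{4(1+k)^2}\qquad\text{on }\Omega_j^+ .
\end{equation}

\emph{Case II.} Here $Y=0$, and $X$ is the weak limit of $W_j:=(g_j-g)(P_j-P)$. On $\Omega_j^+$ we have $0\leq g-g_j\leq1$ and $P_j\geq-C_1$, so
\[
W_j=(g-g_j)(P-P_j)\leq P+C_1\leq C_k .
\]
With \eqref{near} and \eqref{far}, this yields
\begin{equation}\label{W}
W_j\leq C_k(e_j+\omega_j)\qquad\text{on }\{\vt\leq k\}.
\end{equation}
Taking weak limits and using Lemma \ref{lem:ratio}, we get $X\leq C_kD$ on this set.

\emph{Case I.} Now $J_j$ spoils the sign of the pressure term, and the damping takes its place. Recall that $P_j$ and $P$ are bounded in $L^4(Q_T)$. By Jensen's inequality for the Fej\'er kernel,
\[
(g_j-g)\,J_j(P_j-P)\leq(g_j-g)^2+J_j\big[(P_j-P)^2\big].
\]
Moreover $J_jP\to P$ in $L^4$, and applying $J_j$ to a weakly convergent sequence in $L^2$ does not change its limit. Together with \eqref{jensen}, this gives $X-\nu Y\leq\ov W+3\nu\vt\sigma_\delta(\vt)D$, where now
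\[
W_j:=(g_j-g)^2+(P_j-P)^2-\nu\big(\vt_j\sigma_\delta(\vt_j)-\vt\sigma_\delta(\vt)\big)(b'_j-b').
\]
The last product is nonnegative, because $\xi\sigma_\delta(\xi)$ and $b'(\xi)$ are nondecreasing. So \eqref{near} bounds $W_j$ on $\Omega_j^-$. On $\Omega_j^+$, \eqref{H} and \eqref{far} give
\[
W_j\leq C_k\vt_j^{2\Gamma}-C_k^{-1}\vt_j(\vt_j-1/\delta)_+^{2\Gamma},
\]
which is bounded above independently of $\vt_j$. Thus \eqref{W} holds again, and $\ov W\leq C_kD$ on $\{\vt\leq k\}$.
\end{proof}

\begin{lemma}\label{lem:strong}
We have $D=0$, and $(\rho_j,n_j)\to(\rho,n)$ a.e.\ along a subsequence.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The function $\chi_k(\xi):=\xi\chi(\xi/k)$ vanishes for $\xi\geq k$ and satisfies
\[
0\leq\chi_k\leq k,\qquad|\chi_k-\xi\chi_k'|\leq C\xi\,\mathbf 1_{\{\xi\geq k/2\}},\qquad-\chi_k'\leq C\,\mathbf 1_{\{\xi\geq k/2\}} .
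\]
Apply Lemma \ref{lem:DL} to the pair $(\vt,D)$ and the function $\chi_k(\vt)D/(D+\varepsilon)$, whose initial value is zero. Using \eqref{fD} and $\ov{s\vt}\geq0$, we find for a.e.\ $t$
\begin{align*}
\int_{\T}\frac{\chi_k(\vt)D}{D+\varepsilon}(t)
&=\int_{Q_t}\frac{\varepsilon\chi_k(\vt)}{(D+\varepsilon)^2}(f-D\dive u)\\
&\qquad+\int_{Q_t}\frac D{D+\varepsilon}\Big[\big(\chi_k(\vt)-\vt\chi_k'(\vt)\big)\dive u-\chi_k'(\vt)\,\ov{s\vt}\Big]\\
&\leq k\int_{Q_T}\big(\Lambda_k+|\dive u|\big)\frac{\varepsilon D}{(D+\varepsilon)^2}+C\int_{Q_T\cap\{\vt\geq k/2\}}\big(\vt|\dive u|+\ov{s\vt}\big).
\end{align*}
The quotient $\varepsilon D/(D+\varepsilon)^2$ is at most $1$ and tends to $0$ at every point as $\varepsilon\to0$. So the first integral in the last line vanishes in this limit. The second tends to $0$ as $k\to\infty$, since $\vt$ and $\dive u$ belong to $L^2(Q_T)$. Hence $\vt\mathbf 1_{\{D>0\}}=0$ a.e. On $\{\vt=0\}$ we have $D=\ov b-1\leq0$. Therefore $D=0$ a.e.

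The nonnegative functions $e_j$ thus tend to $0$ in $L^1(Q_T)$. Along a subsequence, $e_j\to0$ and $\omega_j\to0$ a.e. By \eqref{ej}, $\vt_j\to\vt$ a.e., and then $\rho_j\to A\vt=\rho$ a.e.
\end{proof}

\begin{prop}\label{prop:lim}
In Case I, the limit $(\rho,n,u)$ solves \eqref{app} with $N=\infty$ and satisfies \eqref{E} for a.e.\ $t$ and \eqref{B}. In Case II, it solves \eqref{two}--\eqref{data} and satisfies the energy inequality of Definition \ref{def}.
\end{prop}

\begin{proof}
Put $s=\sigma_\delta(\vt)$ in Case I and $s=0$ in Case II. By Lemma \ref{lem:strong} and equi-integrability, $P_j$, $G_j$, $\vt_j$, $s_j\rho_j$ and $s_j\vt_j$ converge in $L^1(Q_T)$ to $P(\rho,n)$, $G(\rho,n)$, $\vt$, $s\rho$ and $s\vt$. In particular $\sqrt{\vt_j}$ and $\sqrt{s_j\vt_j}$ converge strongly in $L^2$. With \eqref{B}, this gives
\[
\sqrt{\vt_j}\,u_j\rightharpoonup\sqrt\vt\,u,\qquad\sqrt{s_j\vt_j}\,u_j\rightharpoonup\sqrt{s\vt}\,u\qquad\text{in }L^2(Q_T),
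\]
and hence $\ov{sm}=sm$. So \eqref{lim} is the required system, and the initial data are attained by Lemma \ref{lem:weak}. The bounds follow by weak lower semicontinuity. For the energy inequality, multiply \eqref{E} by a nonnegative test function of $t$ and integrate before passing to the limit.
\end{proof}

\section{Vanishing artificial damping}

Propositions \ref{prop:gal} and \ref{prop:lim} (Case I) provide, for each small $\delta$, a global solution $(\rho_\delta,n_\delta,u_\delta)$ of \eqref{app} with $N=\infty$. To apply Case II we only have to verify \eqref{hi}.

\subsection{Higher integrability of densities}

\begin{lemma}\label{lem:hi}
There is a constant $C_T$, independent of $\delta$, such that
\[
\int_{Q_T}(1+\vt_\delta)^\theta H(\rho_\delta,n_\delta)\leq C_T .
\]
\end{lemma}

\begin{proof}
We follow Lions \cite{L2} and drop the index $\delta$. Recall that $\vt\in L^{4\Gamma}(Q_T)$ and $P\in L^4(Q_T)$ for fixed $\delta$. The function $w:=(1+\vt)^\theta$ is bounded in $L^\infty_tL^{\beta/\theta}$ uniformly in $\delta$. Apply \eqref{id} with $J=J_\infty$, $\Pi=P$, $F=sm$ and
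\[
z=\psi(t)\Big(\frac{1+\vt}{1+\eta\vt}\Big)^\theta,\qquad0<\eta<1,\quad\psi\in C_c^\infty(0,T),\quad0\leq\psi\leq1,\quad\|\psi'\|_{L^1}\leq2 .
\]
Then $z$ is bounded and $0\leq z\leq w$. By Lemma \ref{lem:DL}, $h\in L^2(Q_T)$ and $|h|\leq w(|\psi'|+2|\dive u|+s)$.

Put $V:=\Delta^{-1}\dive m$. By \eqref{exp} and \eqref{B}, the norms
\[
\|\langle P\rangle\|_{L^\infty(0,T)},\quad\|w\|_{L^\infty_tL^2},\quad\|V\|_{L^\infty_tL^2},\quad\|\nabla\Delta^{-1}z\|_{L^\infty(Q_T)},\quad\|sm\|_{L^1(Q_T)}
\]
are bounded independently of $\delta$, $\eta$ and $\psi$. Hence \eqref{id} and \eqref{H} give
\begin{equation}\label{zH}
\int_{Q_T}zH\leq C+CI,\qquad I:=\|wV\|_{L^2(Q_T)}+\Big|\int_{Q_T}u\cdot K_{J_\infty}(z,m)\Big| .
\end{equation}

\emph{The case $d\geq3$.} Let $\frac1q=\frac12-\frac1d$ and $\frac1p=\frac1\beta+\frac1q$. Then $u$ is bounded in $L^2_tL^q$ and $m=\vt u$ in $L^2_tL^p$. So $V$ is bounded in $L^2_tL^{p^*}$, where $\frac1{p^*}=\frac1p-\frac1d$. Since $\frac{1+\theta}\beta=\frac2d$, we have
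\[
\frac\theta\beta+\frac1{p^*}=\frac12,\qquad\frac\theta\beta+\frac1p+\frac1q=1 .
\]
H\"older's inequality and the boundedness of $\cR$ on $L^p$ and $L^{\beta/\theta}$ give $I\leq C$. Letting $\eta\downarrow0$ and $\psi\uparrow1$ in \eqref{zH} proves the lemma.

\emph{The case $d=2$.} Here $\beta=\frac32$ and $w=\sqrt{1+\vt}$. Since $|m|\leq w\sqrt\vt|u|$,
\[
\|V\|_{L^4(Q_T)}\leq C\|m\|_{L^4_tL^{4/3}}\leq C\|w\|_{L^4(Q_T)} .
\]
By Lemma \ref{lem:CRW},
\[
\Big|\int_{Q_T}u\cdot K_{J_\infty}(z,m)\Big|=\Big|\sum_{i,l}\int_{Q_T}z\big[u^i\cR_{il}m^l-\cR_{il}(u^im^l)\big]\Big|\leq C\|w\|_{L^4(Q_T)}\|u\|_{L^2_tH^1}\|m\|_{L^4_tL^{4/3}} .
\]
Thus $I\leq C\|w\|_{L^4(Q_T)}^2<\infty$. Now $w^4\leq CwH$ by \eqref{H}. Letting $\eta\downarrow0$ and $\psi\uparrow1$ in \eqref{zH}, we see that $\int_{Q_T}wH$ is finite and at most $C+C(\int_{Q_T}wH)^{1/2}$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

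By \eqref{exp} and \eqref{H}, both $\vt^2$ and $H^{1+\theta/\Gamma}$ are at most $C(1+\vt)^\theta H$ on $\cO$. So Lemma \ref{lem:hi} gives \eqref{hi} with $p_0=1+\theta/\Gamma$. Proposition \ref{prop:lim} (Case II) then provides a limit $(\rho,n,u)$ on $\T\times(0,\infty)$ that attains the data and has properties (3) and (4) of Definition \ref{def}. Since $\rho,n\in L^2(Q_T)$, Lemma \ref{lem:DL} gives property (2).

Finally, $u\in L^2_tH^1$ and $H+\vt|u|^2\in L^\infty_tL^1$. Hence $\rho\in L^\infty_tL^{\max\{\gamma,\kappa\}}$, $n\in L^\infty_tL^{\max\{\alpha,\kappa\}}$ and $\vt u\in L^\infty_tL^{2\kappa/(\kappa+1)}$, where $\kappa>1$ and $\kappa\geq\gamma_*$. These functions are weakly continuous in $L^r$, and so also in the reflexive spaces just listed. This gives property (1) and completes the proof. \qed

\section{Appendix}

Besides Sobolev embeddings and the boundedness of $\cR$ on $L^p(\T)$ for $1<p<\infty$, we have used three standard facts.

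\begin{lemma}\label{lem:AA}
Let $\frac{2d}{d+2}<p<\infty$ and let $v_j$ be bounded in $L^\infty_tL^p$. Suppose that the functions $t\mapsto\int_{\T}v_j\phi$ are equicontinuous for every trigonometric polynomial $\phi$. Then a subsequence converges to some $v$ in $C([0,T];L^p_{weak})\cap C([0,T];H^{-1})$. If also $u_j\rightharpoonup u$ in $L^2_tH^1$, then $\int_{Q_T}v_ju_j\varphi\to\int_{Q_T}vu\varphi$ for all $\varphi\in C^\infty(\T\times[0,T])$.
\end{lemma}

\begin{proof}
Use the Arzel\`a--Ascoli theorem, the compact embedding $L^p\subset H^{-1}$, and the duality between $H^{-1}$ and $H^1$.
\end{proof}

In the next lemma, equations with initial values are tested against $C_c^\infty(\T\times[0,T))$.

\begin{lemma}[DiPerna--Lions \cite{DL}]\label{lem:DL}
Let $u\in L^2_tH^1$. Let $U\in L^2(Q_T;\mathbb R^l)$ and $U_0\in L^1(\T;\mathbb R^l)$ take values in a closed convex set $\Sigma$, and suppose that, componentwise,
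\[
\partial_tU+\dive(Uu)=f\in L^1(Q_T),\qquad U|_{t=0}=U_0 .
\]
If $B$ is $C^1$ near $\Sigma$ and $\nabla B$ is bounded on $\Sigma$, then
\[
\partial_tB(U)+\dive(B(U)u)=\nabla B(U)\cdot f+\big(B(U)-U\cdot\nabla B(U)\big)\dive u,\qquad B(U)|_{t=0}=B(U_0).
\]
\end{lemma}

\begin{proof}
Let a superscript $\varepsilon$ denote mollification in $x$. The commutator lemma (\cite[Lemma II.1]{DL}, \cite[Lemma 2.3]{L1}) states that $\dive(U^\varepsilon u)-(\dive(Uu))^\varepsilon\to0$ in $L^1(Q_T)$ whenever $U\in L^2(Q_T)$ and $u\in L^2_tH^1$. The function $U^\varepsilon$ takes values in $\Sigma$ and is absolutely continuous in time, with initial value $U_0^\varepsilon$. Apply the ordinary chain rule to $B(U^\varepsilon)$ and let $\varepsilon\to0$.
\end{proof}

The last lemma is needed only for $d=2$, in Lemma \ref{lem:hi}.

\begin{lemma}[Coifman--Rochberg--Weiss \cite{CRW}]\label{lem:CRW}
For $1<p<\infty$, $v\in BMO(\T)$ and $f\in L^p(\T)$,
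\[
\|v\,\cR_{il}f-\cR_{il}(vf)\|_{L^p}\leq C\|v\|_{BMO}\|f\|_{L^p}.
\]
For $d=2$, Poincar\'e's inequality gives $\|v\|_{BMO}\leq C\|v\|_{H^1}$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{BB} D. Bresch, C. Burtea, Global existence of weak solutions for the anisotropic compressible Stokes system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 1271--1297.

\bibitem{BJ} D. Bresch, P.-E. Jabin, Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, \emph{Ann. of Math.} 188 (2018), 577--684.

\bibitem{BMZ} D. Bresch, P. B. Mucha, E. Zatorska, Finite-energy solutions for compressible two-fluid Stokes system, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 987--1029.

\bibitem{BZ} C. Burtea, E. Zatorska, The one-velocity Baer--Nunziato system as a weak limit of solutions to a compressible two-fluid system, arXiv:2611.32601.

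\bibitem{CMZ} N. Chaudhuri, P. B. Mucha, E. Zatorska, A new construction of weak solutions to compressible Navier--Stokes equations, arXiv:2211.12189.

\bibitem{CRW} R. R. Coifman, R. Rochberg, G. Weiss, Factorization theorems for Hardy spaces in several variables, \emph{Ann. of Math.} 103 (1976), 611--635.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{F} E. Feireisl, Compressible Navier--Stokes equations with a non-monotone pressure law, \emph{J. Differential Equations} 184 (2002), 97--108.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

\bibitem{H} M. Hillairet, Propagation of density-oscillations in solutions to the barotropic compressible Navier--Stokes system, \emph{J. Math. Fluid Mech.} 9 (2007), 343--376.

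\bibitem{HPZ} G. Hong, H. Peng, C. Zhu, Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$, arXiv:2611.25843.

\bibitem{IH} M. Ishii, T. Hibiki, \emph{Thermo-Fluid Dynamics of Two-Phase Flow}, Springer, 2006.

\bibitem{LS} H.-L. Li, L.-Y. Shou, Global existence of weak solutions to the drift-flux system for general pressure laws, \emph{Sci. China Math.} 66 (2023), 251--284; arXiv:2107.07906.

\bibitem{L1} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{L2} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LZ} Y. Liu, P. Zhang, Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations, arXiv:2611.27830.

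\bibitem{NP} A. Novotn\'y, M. Pokorn\'y, Weak solutions for some compressible multicomponent fluid models, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 355--403.

\bibitem{S} M. Szlenk, Weak solutions for the Stokes system for compressible fluids with general pressure, arXiv:2103.08726.

\bibitem{T} L. Tartar, $H$-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 193--230.

\bibitem{VWY} A. Vasseur, H. Wen, C. Yu, Global weak solution to the viscous two-fluid model with finite energy, \emph{J. Math. Pures Appl.} 125 (2019), 247--282.

\bibitem{Wen} H. Wen, On global solutions to a viscous compressible two-fluid model with unconstrained transition to single-phase flow in three dimensions, \emph{Calc. Var. Partial Differential Equations} 60 (2021), Paper No. 158.

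\end{thebibliography}

\end{document}
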